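\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{scheme}[theorem]{Scheme}
\newtheorem{assume}[theorem]{Standing Assumption}

\newcommand\R{{\mathbb R}}
\newcommand\Hyp{{\mathbf H}^2}
\newcommand\CC{{\mathcal C}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}
\newcommand\RR{{\mathcal R}}
\newcommand\VV{{\mathcal V}}
\newcommand\WW{{\mathcal W}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\dS{{\dot S}}
\newcommand\db{d_{bun}}
\newcommand\dw{d_{weld}}
\newcommand\dt{d_{te}}
\newcommand\de{d_{el}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Hull{\operatorname{Hull}}
\newcommand\tw{\operatorname{tw}}

\begin{document}

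\title{Convex hulls and uniformly hyperbolic models of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 57K20}
\keywords{model geometry, convex cocompact subgroup, Margulis riser, combination theorem}

\begin{abstract}
Mj constructed hyperbolic and relatively hyperbolic models for surface bundles over tight $R$-thick trees of non-separating curves, with constants depending on $R$. We construct such models over the convex hull of an arbitrary subset of the mapping class group $MCG(S)$, with constants depending only on the genus of $S$. As a consequence, for every convex cocompact $Q<MCG(S)$, the extension
$$1\to\pi_1(S)\to G\to Q\to 1$$
acts geometrically on a $\delta$-hyperbolic graph with an equivariant $\delta$-Lipschitz map to the curve graph, where $\delta$ is independent of $Q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

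Let $S$ be a closed oriented surface of genus at least two. The model manifolds of Minsky and Brock--Canary--Minsky \cite{Min,BCM} reconstruct a doubly degenerate hyperbolic structure on $S\times\R$ from its two ending laminations. In particular, their universal covers are $\delta$-hyperbolic for a single $\delta$. Mj \cite{Mj} sought models with this property when the two laminations are replaced by many. The motivating case is an extension
$$1\to\pi_1(S)\to G\to Q\to 1$$
with $Q<MCG(S)$ convex cocompact \cite{FM}. By \cite{KL,Ham}, this means that $Q$ is finitely generated and its orbits are quasi-isometrically embedded in the curve graph $\CC(S)$.

\medskip
\noindent{\bf Tight trees:} The base in \cite{Mj} is a bounded valence tree of non-separating curves, subject to two conditions. It is \emph{tight}: any two neighbors of a vertex $v$ are far apart in $\CC(S\setminus v)$. It is \emph{$R$-thick}: its projections to proper subsurfaces of $S\setminus v$, annuli included, are bounded by $R$. The bundle over a blow-up of the tree contains, for each $v$, the product of a circle and a finite tree, called a \emph{Margulis riser}. The main theorem \cite[Theorem 1.4]{Mj} provides $\delta$, depending on $R$, with two properties. The universal cover of the bundle is strongly $\delta$-hyperbolic relative to the lifted risers, and it becomes $\delta$-hyperbolic when their circle directions are given length zero.

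\medskip
\noindent{\bf Other hyperbolic bundles:} Extensions of convex cocompact groups are hyperbolic \cite{FM,Ham,MjS}. Extensions of Veech groups act on hyperbolic bundles of Bass--Serre trees \cite{DDLS,Bon}. The closest recent work is that of Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS}. They prove a combination theorem for bundles with improperly embedded fibers, and obtain hyperbolic tree bundles for all parabolically geometrically finite groups. These applications treat one group at a time, over a hyperbolic base. Here the base may contain flats, and one constant serves for all bases.

\subsection{Statement of results}
Let $\dS$ be $S$ with one puncture, and let
$$1\to\Gamma=\pi_1(S)\to MCG(\dS)\stackrel{P}{\longrightarrow} MCG(S)\to 1$$
be the Birman sequence. For $H\subset MCG(S)$, the set $E_H=P^{-1}(H)$ is a coarse version of the universal cover of the surface bundle over $H$. Each simple loop $g\in\Gamma$ has a {\bf riser} $\RR_g\subset E_H$, the set of points at which $g$ is short. The {\bf welded metric} $\dw$ is the graph metric in which two points are adjacent if they lie in \emph{two} common risers. The {\bf tube-electrified metric} $\dt$ is obtained by also joining each $x\in\RR_g$ to every $g^kx$. Precise definitions are in Section \ref{sec-model}.

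Every $\Lambda\subset MCG(S)$ has a convex hull $\Hull(\Lambda)$, defined by subsurface projections \cite{BKMM,BHS2}. Our main result is the following (see Theorem \ref{maintech}).

\begin{theorem}\label{main}
There exists $\delta$, depending only on the genus of $S$, such that the following holds. Let $\Lambda$ be any non-empty subset of $MCG(S)$ and let $H=\Hull(\Lambda)$. Then
\begin{enumerate}
\item $(E_H,\dt)$ is $\delta$-hyperbolic.
\item $(E_H,\dw)$ is strongly $\delta$-hyperbolic relative to the risers.
\item Each non-empty riser is $(\delta,\delta)$-quasi-isometric to $\R\times T_g$ or to $T_g$, where $T_g$ is a $\delta$-hyperbolic graph.
\end{enumerate}
\end{theorem}

Thus no thickness, tightness, tree structure or valence bound is needed. Let $\db$ denote the ordinary bundle metric on $E_H$. The next statement shows that the passage from $\db$ to $\dw$ is forced, and that it changes nothing in Mj's setting (see Propositions \ref{optimal} and \ref{thick}).

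\begin{prop}\label{compare}
Any graph metric on $E_H$ that is strongly $\delta$-hyperbolic relative to the risers is at most $C(\delta)\dw$. If the projections of $H$ to all proper subsurfaces, other than complements of non-separating curves, have diameter at most $R$, then $\dw$ and $\db$ are $C(S,R)$-bi-Lipschitz equivalent.
\end{prop}

In this way \cite[Theorem 1.4]{Mj} becomes a special case (Corollary \ref{thickcor} and Remark \ref{trees}). We also obtain uniform geometric models for all convex cocompact groups, free or not.

\begin{theorem}\label{coco}
There exists $\delta$, depending only on the genus of $S$, such that the following holds. For every convex cocompact $Q<MCG(S)$, the extension $G=P^{-1}(Q)$ acts properly and cocompactly on a locally finite $\delta$-hyperbolic graph that admits an equivariant $\delta$-Lipschitz map to $\CC(S)$.
\end{theorem}

The Lipschitz condition prevents one from achieving a uniform $\delta$ by rescaling.

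When $g$ is separating, our $T_g$ is bounded. Mj also treats \emph{balanced} trees of separating curves, for which he keeps the long direction of the riser. We do not generalize that refinement.

\medskip
\noindent{\bf Steps of the proof and technical issues:} The proof in \cite{Mj} extracts flaring constants from hyperbolic 3-manifolds. In our setting the fibers need not be properly embedded, and different parts of one fiber detect motion in different subsurfaces. We therefore use neither flaring nor 3-manifolds. Instead:
\begin{enumerate}
\item We prove a combination theorem whose hypothesis concerns polygons.
\item We show that the sections of $P$ defined by geodesic representatives are convex in $MCG(\dS)$, up to sliding along one short loop.
\item We deduce that $E_H$ is uniformly hyperbolic once all risers are coned off.
\item We construct retractions onto the risers and use them to undo the coning.
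\end{enumerate}
The sections are those of Leininger--Mj--Schleimer \cite{LMS}; see also \cite{KLS}. They are combined with the hyperbolicity of $\CC(\dS)$ and the bounded geodesic image theorem in \cite{DDLRS}, and step (3) is in the same spirit. Uniformity requires control of the sections in \emph{every} subsurface of $\dS$, which is the purpose of step (2).

\medskip
\noindent{\bf Outline of the paper:} Section \ref{sec-hull} collects background on hulls. Section \ref{sec-model} defines the model. Section \ref{sec-comb} contains steps (1) and (2), and Section \ref{sec-unif} contains steps (3) and (4). Proposition \ref{compare} and Theorem \ref{coco} are proved in Section \ref{sec-eg}.

\section{Hulls in the mapping class group}\label{sec-hull}

In this section $F$ is an orientable surface of finite type and complexity at least two, and $MCG(F)$ is its pure mapping class group with a word metric $d$. Boundary components are treated as punctures. Constants depend only on $F$, and $\approx$ means equality up to such a constant.

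\subsection{Subsurface projections}
A {\bf domain} is an isotopy class of connected essential subsurfaces other than pairs of pants; $F$ and annuli are allowed. For an annulus, $\partial V$ means the core. A multicurve {\bf cuts} $V$ if its projection $\pi_V$ to $\CC(V)$ is non-empty, and {\bf misses} $V$ otherwise. Two domains are {\bf disjoint} if they are distinct and have disjoint representatives. If distinct domains are not disjoint, the boundary of one cuts the other.

Fix a finite filling system of curves $\mu$. For $x,y\in MCG(F)$ put $\pi_V(x)=\pi_V(x\mu)$, let $d_V(x,y)$ be the distance between the projections, and let $[x,y]_V$ be a geodesic joining them. A multicurve $c$ is {\bf $r$-short at $x$} if $i(c,x\mu)\le r$. In that case $x^{-1}c$ lies in a finite set depending on $r$. We use the following standard facts.

\begin{theorem}\label{facts}
There is a constant $M_0$ for which the following hold.
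\begin{enumerate}
\item \cite{MM1,MM2} The graphs $\CC(V)$ are uniformly hyperbolic and the maps $\pi_V$ are uniformly coarsely Lipschitz. The distance $d(x,y)$ is bounded in terms of $\sup_Vd_V(x,y)$, and $d_V(x,y)>M_0$ for only finitely many $V$.
\item \cite{MM2,BKMM} For a multicurve $c$, each of $i(c,x\mu)$ and $\sup\{d_V(x,c): c\text{ cuts }V\}$ is bounded in terms of the other.
\item \cite{MM2,Be} If $d_V(x,y)>M_0$ and $\partial V$ cuts $W$, then $\pi_W(\partial V)$ lies within $M_0$ of $[x,y]_W$.
\item \cite{BKMM} Let points $b_V\in\CC(V)$ be given for all $V$. If any two of them lie within $r$ of the projections of a single mapping class, then all of them lie within $r'=r'(r)$ of the projections of a single mapping class. For two disjoint domains, any two points are uniformly close to the projections of a single mapping class.
\item \cite{BM} Any $x,y,z$ have a median $m(x,y,z)$, whose projection to each $\CC(V)$ is uniformly close to a center of $\pi_V(x),\pi_V(y),\pi_V(z)$.
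\end{enumerate}
\end{theorem}

Item (3) combines the bounded geodesic image theorem with the Behrstock inequality. Item (4) follows from the consistency theorem, whose conditions involve two domains at a time.

\subsection{Intervals and convex sets}
Fix a large constant $\theta_0$. The {\bf interval} $I(x,y)$ consists of all $z$ with $\pi_V(z)$ within $\theta_0$ of $[x,y]_V$ for every $V$. It contains every $m(x,y,w)$. If $z$ satisfies the defining condition with a larger constant, it is boundedly close to $m(x,y,z)\in I(x,y)$. Applying $m(x,y,\cdot)$ to a geodesic joins $x$ to $y$ within $I(x,y)$ in at most $d(x,y)+2$ uniformly bounded steps.

For $z\in I(x,y)$ put $h_V(z)=d_V(x,z)$. Then $d_V(z,w)\approx|h_V(z)-h_V(w)|$ on $I(x,y)$.

\begin{lemma}\label{order}
Let $z,w\in I(x,y)$.
\begin{enumerate}
\item If $d_V(x,z)>M_0$ and $d_{V'}(z,y)>M_0$, then any curve common to $\partial V$ and $\partial V'$ is uniformly short at $z$.
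\item If $h_V(z)-h_V(w)$ and $h_{V'}(w)-h_{V'}(z)$ are both sufficiently large, then $V$ and $V'$ are disjoint.
\item For each non-empty $\ZZ\subset I(x,y)$ there are $\bigvee\ZZ,\bigwedge\ZZ\in I(x,y)$ with $h_V(\bigvee\ZZ)\approx\max h_V(\ZZ)$ and $h_V(\bigwedge\ZZ)\approx\min h_V(\ZZ)$ for all $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the curve cuts $W$, its projection is close to both $[x,z]_W$ and $[z,y]_W$ by Theorem \ref{facts}(3), hence to $\pi_W(z)$. Apply Theorem \ref{facts}(2).

(2) Otherwise we may assume that $\partial V$ cuts $V'$. Both $d_V(x,z)$ and $d_V(w,y)$ are large, so $\pi_{V'}(\partial V)$ is close to $[x,z]_{V'}$ and to $[w,y]_{V'}$. But these two segments are far apart.

(3) Let $z_V\in\ZZ$ maximize $h_V$. The projections of $m(z_V,z_{V'},y)$ to $V$ and $V'$ are close to $\pi_V(z_V)$ and $\pi_{V'}(z_{V'})$. Theorem \ref{facts}(4) now gives $\bigvee\ZZ$. For $\bigwedge\ZZ$, minimize and use $x$ in place of $y$.
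\end{proof}

\begin{defn}
A non-empty set $H\subset MCG(S)$ is {\bf $\kappa$-convex} if $I(X,X')$ lies in the $\kappa$-neighborhood of $H$ for all $X,X'\in H$. For $\Lambda\subset MCG(S)$, the set $\Hull(\Lambda)$ consists of all $Z$ such that, for each $V$, the projection $\pi_V(Z)$ is within $\theta_0$ of a geodesic between points of $\pi_V(\Lambda)$.
\end{defn}

For $\theta_0$ large, all hulls are hierarchically quasiconvex with the same constants \cite[Lemma 6.2]{BHS2}. Hence {\em every $\Hull(\Lambda)$ is $\kappa_0$-convex, with $\kappa_0$ depending only on $S$.}

\subsection{Factored graphs}
Call a set $\WW$ of non-annular domains {\bf admissible} if it contains $F$, is $MCG(F)$-invariant, is closed under passing to larger domains, and has no two disjoint members. Choose representatives of the finitely many orbits of domains outside $\WW$. Let $\FF(\WW)$ be the Cayley graph of $MCG(F)$ with respect to a finite generating set together with all mapping classes supported in one of these representatives.

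\begin{theorem}\label{factored}
Let $\WW$ be admissible.
\begin{enumerate}
\item $\FF(\WW)$ is hyperbolic.
\item Each of $d_{\FF(\WW)}(x,y)$ and $\sup_{W\in\WW}d_W(x,y)$ is bounded in terms of the other.
\item The distance from $z$ to a geodesic of $\FF(\WW)$ joining $x,y$, and the supremum over $W\in\WW$ of the distance from $\pi_W(z)$ to $[x,y]_W$, are each bounded in terms of the other.
\end{enumerate}
\end{theorem}

Indeed, $\FF(\WW)$ is quasi-isometric to a factored space of Behrstock--Hagen--Sisto, which is hierarchically hyperbolic with respect to the projections to $\WW$ \cite[Proposition 2.4]{BHS1}. This gives (2). The absence of disjoint domains gives (1) by \cite{BHS3}. For the same results in terms of graphs of multicurves, see \cite{MS,Vok}. Geodesics fellow travel hierarchy paths, which is one half of (3). For the other half, compare $z$ with a center of $x,y,z$ and use (2).

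\section{Geometry of the model}\label{sec-model}

Capital letters $X,Z$ now denote elements of $MCG(S)$, and $u,\dots,z$ denote elements of $MCG(\dS)$. The image in $S$ of a curve or subsurface of $\dS$ is indicated by a bar.

\subsection{Loops}
A {\bf loop} $g$ is an isotopy class of essential simple arcs in $\dS$ with both ends at the puncture. It has a once-punctured annular neighborhood, with boundary $\partial g=\{g^+,g^-\}$. We say that $g$ is short, or cuts a domain, if $\partial g$ does. Writing $\tau_c$ for a Dehn twist, we also regard $g$ as the element $\tau_{g^+}\tau_{g^-}^{-1}$ of $\Gamma$, defined up to inversion. Its conjugacy class is the curve $\bar g$. Distinct loops generate distinct maximal cyclic subgroups of $\Gamma$.

For $k=1,2$, let $\WW_k$ be the set of domains missed by fewer than $k$ loops. If $V$ does not contain the puncture, the complementary component that does is either a punctured annulus or contains infinitely many loops. When $V$ is an annulus the second case occurs. Consequently:
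\begin{itemize}
\item $\WW_1$ consists of the domains containing the puncture.
\item If $W\in\WW_2$ is missed by $g$, then $\partial g\subset\partial W$ and $\bar g$ is non-separating.
\end{itemize}
Both sets are admissible. Indeed, of two disjoint members of $\WW_2$, one would not contain the puncture, and would have some $\partial g$ in its boundary. Then $g$ would miss both, and both would adjoin $g^+$ from the same side. We write $\FF_k=\FF(\WW_k)$ and denote its metric by $d_k$.

\begin{lemma}\label{share}
Given $\theta$ there exists $r$ such that the following holds for $k=1,2$. Suppose that there are $k$ loops missing every domain $V$ with $d_V(x,y)>\theta$. Then there are $k$ loops that are $r$-short at both $x$ and $y$.
\end{lemma}

\begin{proof}
Assume $\theta\ge M_0$, and let $\VV$ be the finite set of domains with $d_V(x,y)>\theta$. Give $\dS$ a complete finite area hyperbolic metric. Let $B$ be the union of the geodesics $\partial V$, $V\in\VV$, and let $U$ be a core of the component of $\dS\setminus B$ containing the cusp. Then $U$ is an essential subsurface containing the given loops. Every curve in $U$, peripheral or not, misses all members of $\VV$.

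Suppose that $\partial U$ cuts $W$. Each component of $\partial U$ is homotopic into $B$, so $\partial V$ cuts $W$ for some $V\in\VV$. By Theorem \ref{facts}(3), $\pi_W(\partial U)\approx\pi_W(\partial V)$ is close to $[x,y]_W$. This segment has length at most $\theta$ because $W\notin\VV$. By Theorem \ref{facts}(2), $x^{-1}U$ belongs to a finite set depending on $\theta$. Hence $U$ contains $k$ loops that are boundedly short at $x$. They cut no member of $\VV$, so Theorem \ref{facts}(2) shows that they are boundedly short at $y$.
\end{proof}

\begin{lemma}\label{slide}
If $d(Px,Py)$ and the word lengths of $x^{-1}gx$ and $y^{-1}gy$ are at most $r$, then $d(g^kx,y)\le r'(r)$ for some $k$. The bounds on word length hold if the loop $g$ is short at $x$ and $y$.
\end{lemma}

\begin{proof}
After moving $y$ a bounded distance, $y=xa$ with $a\in\Gamma$. Then $b=x^{-1}gx$ and $a^{-1}ba$ lie in a finite set. So $a$ lies in one of finitely many cosets $\langle b\rangle a_0$ of the centralizer of $b$, and $y=g^kxa_0$.
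\end{proof}

\subsection{Risers and model metrics}
Let $H$ be $\kappa$-convex and let $E=E_H=P^{-1}(H)$. A constant is {\bf absolute} if it depends only on $S$ and $\kappa$.

Join points of $E$ whose distance in $MCG(\dS)$ is at most a large absolute constant, and let $\db$ be the resulting graph metric. Then $\db(x,y)$ is bounded in terms of $d(x,y)$. To see this, join $Px$ to $Py$ within $H$ by at most $d(x,y)+2$ absolutely bounded steps. Lifting these leads from $x$ to a point $ya$, with $a$ in a finite subset of $\Gamma$.

\begin{defn}\label{def-model}
Fix a threshold $\ell$. The {\bf riser} of a loop $g$ is
$$\RR_g=\{x\in E: g\text{ is $\ell$-short at }x\}.$$
Empty risers are ignored. We define three graph metrics on $E$ by listing their edges.
\begin{enumerate}
\item For $\dw$, join $x,y$ if they lie in $\RR_g\cap\RR_h$ for some $g\ne h$.
\item For $\dt$, in addition join each $x\in\RR_g$ to every $g^kx$.
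\item For $\de$, join $x,y$ if they lie in a common riser.
\end{enumerate}
\end{defn}

The construction is equivariant under $MCG(\dS)$.

\begin{assume}
At finitely many places below, a loop will be shown to be $r$-short with $r$ absolute. We assume $\ell\ge\ell_0$, where $\ell_0$ is an absolute constant exceeding all these values. The words \emph{bounded}, \emph{close} and \emph{uniform} allow dependence on $S,\kappa,\ell$, but never on $H$. After a translation we assume $1\in H$.
\end{assume}

\begin{lemma}\label{lip}
We have $\de\le\dt\le\dw\le\db$. The inclusions $(E,\de)\to\FF_1$ and $(E,\dt)\to\FF_2$ are uniformly Lipschitz.
\end{lemma}

\begin{proof}
The ends of a $\db$-edge share two absolutely short loops, and $g$ preserves $\RR_g$. This gives the inequalities. If $x,y$ share $k$ short loops, each $W\in\WW_k$ is cut by one of them, so $d_W(x,y)$ is bounded. If $x\in\RR_g$ and $W\in\WW_2$, then $g$ either cuts $W$ or acts trivially on $\CC(W)$, so $d_W(x,g^jx)$ is bounded for all $j$. Apply Theorem \ref{factored}(2).
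\end{proof}

\subsection{The main theorems}
The following is a version of the partial electrification of Mj--Reeves \cite{MR}.

\begin{defn}
A {\bf $J$-filling} $B$ assigns to each riser a connected $J$-hyperbolic graph $B_g$ and a $J$-Lipschitz map $b_g:(\RR_g,\dw)\to B_g$. The graph $E(B)$ is obtained from the disjoint union of $(E,\dw)$ and the $B_g$ by joining each $x\in\RR_g$ to $b_g(x)$.
\end{defn}

The {\bf horoball} \cite{GM} over a metric space $\RR$ has vertices $(x,j)$ with $x\in\RR$ and depth $j=0,1,\dots$. Edges join $(x,j)$ to $(x,j+1)$, and to $(y,j)$ when $d(x,y)\le2^j$. A graph metric on $E$ is {\bf strongly $\delta$-hyperbolic relative to the risers} if attaching the horoball over each riser, by edges from $x$ to $(x,0)$, gives a $\delta$-hyperbolic graph. This is the combinatorial form of the definition in \cite{Mj}.

Put $T_g=(\RR_g,d_2)$ and $n_g=1+\diam\pi_{\bar g}(H)\in[1,\infty]$, where $\pi_{\bar g}$ is the annular projection.

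\begin{theorem}\label{maintech}
Given $S$, $\kappa$ and $\ell\ge\ell_0$, the following hold with uniform constants for all $\kappa$-convex $H$.
\begin{enumerate}
\item $(E,\dt)$ is hyperbolic.
\item $(E,\dw)$ is strongly hyperbolic relative to the risers.
\item $T_g$ is quasiconvex in $\FF_2$. The riser $(\RR_g,\dw)$ is quasi-isometric to $\R\times T_g$ if $n_g<\infty$, and to $T_g$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fill}
For every $J$-filling $B$, the graph $E(B)$ is hyperbolic, with constant depending only on $S,\kappa,\ell,J$.
\end{theorem}

Theorem \ref{main} is the case $\kappa=\kappa_0$, $\ell=\ell_0$ of Theorem \ref{maintech}.

\section{An effective combination theorem and convex sections}\label{sec-comb}

\subsection{A combination theorem for polygons}
We use the following criterion of Masur--Schleimer and Bowditch.

\begin{theorem}[{\cite{MS}, \cite[Proposition 3.1]{Bow}}]\label{guess}
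Suppose that each pair of vertices $x,y$ of a graph is assigned a connected subgraph $\eta(x,y)$ containing them. Suppose that $\diam\eta(x,y)\le D$ when $d(x,y)\le1$, and that $\eta(x,y)$ always lies in the $D$-neighborhood of $\eta(x,z)\cup\eta(z,y)$. Then the graph is $\delta(D)$-hyperbolic.
\end{theorem}

Let $\GG$ be a connected graph with a family of edge paths, called {\bf straight}, that contains the constant paths and is closed under reversal and taking subpaths. Let $\GG^\wedge$ be obtained by joining the ends of every straight path by an edge, and let $d^\wedge$ be its metric. Fix an integer $K\ge1$. A {\bf chain} is a path $s_1e_1s_2\cdots e_{n-1}s_n$ in which each $s_i$ is straight and each $e_i$ has length at most $K$. The $s_i$ are its {\bf pieces}. A {\bf closed chain} is a closed path $s_1e_1\cdots s_ne_n$ of the same kind.

\begin{theorem}\label{comb}
Suppose that
\begin{enumerate}
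\item $\GG^\wedge$ is $\delta_0$-hyperbolic;
\item for each $n$ there is $M(n)$ such that, in any closed chain with at most $n$ pieces, every subpath of length $M(n)$ of a piece comes within $K$ of another piece.
\end{enumerate}
Then $\GG$ is hyperbolic, with constant depending only on $\delta_0$, $K$ and the function $M$.
\end{theorem}

\begin{proof}
Call a chain \emph{taut} if it has the fewest pieces among chains with its endpoints and, subject to this, the least length. Suppose that $u\in s_i$ and $v\in s_j$ lie on a taut chain, with $i<j$. Shortcutting gives two properties.
\begin{itemize}
\item[(a)] If a chain with $m$ pieces joins $u$ to $v$, then $j-i\le m+1$.
\item[(b)] If $d(u,v)\le K$, then $j=i+1$ and the subpath from $u$ to $v$ has length at most $K$.
\end{itemize}
By (a), $j-i-2\le d^\wedge(u,v)\le(K+1)(j-i+1)$. So taut chains, parametrized by the index, are uniform quasigeodesics in $\GG^\wedge$.

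We apply Theorem \ref{guess} to taut chains. A taut chain between adjacent vertices is a single edge or a single piece, and in the latter case it is shorter than $M(1)$. It remains to show that in a triangle of taut chains $\alpha=s_1e_1\cdots s_n$, $\beta$, $\gamma$, each $s_i$ lies close to $\beta\cup\gamma$.

By (1) there is $D$ such that each vertex of $\alpha$ is joined to a piece of $\beta$ or $\gamma$ by a taut chain with at most $D$ pieces. Put $N=D+3$ and let $\alpha_i$ be the subchain $s_{i-N}\cdots s_{i+N}$, truncated at the ends of $\alpha$. From each end of $\alpha_i$ that is not an end of $\alpha$, draw such a chain $\eta^\pm$ to $\beta\cup\gamma$. By (a), the pieces of $\eta^\pm$ are more than $K$ from $s_i$, and those of $\eta^+$ are more than $K$ from those of $\eta^-$.

We close up $\eta^-\cup\alpha_i\cup\eta^+$ as follows. If its ends lie both on $\beta$ or both on $\gamma$, use the subchain between them. Otherwise follow $\beta$ and $\gamma$ from these ends towards their common vertex. These two subchains fellow travel in $\GG^\wedge$. So after boundedly many pieces they either meet at that vertex, or can be joined by a chain $\eta^0$ that has boundedly many pieces and stays more than $K$ from $\eta^-\cup\alpha_i\cup\eta^+$. In all cases we get a closed chain $\Omega_i$ with at most $n_0=n_0(\delta_0,K)$ pieces.

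Put $M=M(n_0)+2K+2$. Consider a subpath of length $M$ of a piece of $\alpha_i$ (respectively $\eta^+$). Remove $K+1$ edges from each end and apply (2) and (b). We find that it comes within $K$ of a piece of $\Omega_i$ outside $\alpha_i$ (respectively $\eta^+$).

If $s_i$ has length at least $M$, apply this to its subpaths. The nearby piece must lie in $\beta\cup\gamma$, so $s_i$ lies within $M+K$ of $\beta\cup\gamma$. This holds for every index $i$. Hence we are also done if any piece of $\alpha_i$ has length at least $M$, by considering such a piece nearest to $s_i$.

In the remaining case $\alpha_i$ has length at most $a=(2N+1)(M+K)$. We are done if it contains an end of $\alpha$. Otherwise let $u\in s_i$ and put $b=a+K+1$. If $\eta^+$ ends within $b+D(M+K)$ of $u$, we are done. If not, it has a subpath of length at least $D(M+K)$ whose distance from $u$ stays between $b$ and $b+D(M+K)$. This contains a subpath of length $M$ of a single piece, which comes within $K$ of a piece outside $\eta^+$. That piece cannot lie in $\alpha_i$, $\eta^-$ or $\eta^0$. So it lies in $\beta\cup\gamma$, as required.
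\end{proof}

We record one more consequence of Theorem \ref{guess}; compare \cite{GM}.

\begin{lemma}\label{horo}
Horoballs are uniformly hyperbolic. If the level at depth $N$ is connected and $J$-hyperbolic, then the part of depth at most $N$ is $\delta(J)$-hyperbolic.
\end{lemma}

\begin{proof}
Allow $N=\infty$. Join $(x,i)$ to $(y,j)$ by descending to depth $\min\{N,\max\{i,j,\lceil\log_2d(x,y)\rceil\}\}$, following a geodesic of that level, and ascending. In a triangle, the depth reached by one side exceeds the larger of the other two by at most one. Hence vertical parts are close to the other sides. Horizontal parts have length at most one, except at depth $N$, where hyperbolicity of the level applies.
\end{proof}

\subsection{Tiles and sections}
Fix a hyperbolic metric $S=\Hyp/\Gamma$. Take $\mu$ to be a chain of $2\operatorname{genus}(S)$ simple closed geodesics, consecutive ones meeting once and the others disjoint. Its complement is a disk, in which we place the puncture; thus $\mu$ fills both $S$ and $\dS$. For $X\in MCG(S)$ let $\mu_X$ be the geodesic representative of $X\mu$. Its lifts cut $\Hyp$ into compact convex polygons, called {\bf tiles}, which $\Gamma$ permutes simply transitively.

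Regard $MCG(\dS)$ as the group of lifts to $\Hyp$ of orientation-preserving homeomorphisms of $S$, up to equivariant isotopy. Let $D_1$ be the tile of $\mu$ containing the base lift of the puncture. Represent $x$ by a lift $\tilde\phi$ with $\phi(\mu)=\mu_{Px}$, and put $D_x=\tilde\phi(D_1)$. This depends only on the action of $\tilde\phi$ on $\partial\Hyp$. For $a\in\Gamma$ we have $D_{ax}=aD_x$ and $D_{xa}=\tilde\phi(D_a)$. So $P^{-1}(X)$ is identified with the set of tiles of $\mu_X$.

Let $A_g\subset\Hyp$ be the axis of the loop $g$.

\begin{lemma}\label{tiles}
Let $x\in\RR_g$. If $Py=Px$ and $D_y$ meets $A_g$, then $y=g^kxa$ for some $k$ and some $a\in\Gamma$ of bounded length. In particular, $D_x$ is joined to $A_g$ by boundedly many tiles of $\mu_{Px}$.
\end{lemma}

\begin{proof}
Let $q\in D_y\cap A_g$. Each line of the tiling that separates $D_y$ from $gD_y$ meets $[q,gq]$, so there are at most $\ell+3$ such lines. The same number separate $D_1$ from $y^{-1}gyD_1$. Hence $y^{-1}gy$ has bounded length, and Lemma \ref{slide} applies.
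\end{proof}

\begin{defn}
Call $p\in\Hyp$ {\bf generic} if its image in $S$, also written $p$, lies on no closed geodesic. Let $\sigma_p(X)$ be the unique $x\in P^{-1}(X)$ with $p\in D_x$.
\end{defn}

Identify $\dS$ with $S\setminus p$ by pushing the base lift of the puncture to $p$. If $x=\sigma_p(X)$, we may choose $\tilde\phi$ above to take this base lift to $p$. Therefore
\begin{equation}\label{geod}
\sigma_p(X)\mu\ \text{ is the geodesic system $\mu_X$, viewed in } S\setminus p.
\end{equation}
In particular $i(\sigma_p(X)\mu,\sigma_p(X')\mu)\le i(X\mu,X'\mu)$, so $\sigma_p$ is Lipschitz with constant depending only on $S$.

\subsection{Projections of sections}
In the rest of this section, constants depend only on $S$. Fix a generic $p$, write $\sigma=\sigma_p$, and identify $\dS$ with $S\setminus p$. Curves of $S$ are taken to be geodesics, and so are also curves of $\dS$.

For an annulus $V$, let $\tw_V$ denote signed twisting: the algebraic intersection number of two arcs crossing the annular cover in the same direction. It is additive up to a bounded error, and $|\tw_V|\approx d_V$ \cite{MM2}.

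\begin{lemma}\label{active}
There is a constant $C$ with the following property. Call a domain $V\subset\dS$ {\bf active} if $\diam\pi_V(\sigma(MCG(S)))>C$. For every active $V$:
\begin{enumerate}
\item $\bar V$ is a domain of $S$, and it is an annulus exactly when $V$ is.
\item If $\pi_{\bar V}(Z)$ is within $r$ of $[X,X']_{\bar V}$, then $\pi_V(\sigma Z)$ is within $r'(r)$ of $[\sigma X,\sigma X']_V$.
\item If $V$ is an annulus, its core is parallel in $S\setminus p$ to an end of the open standard collar of $\bar V$. Moreover, $\tw_V(\sigma X,\sigma X')$ lies within $C$ of the interval between $0$ and $\tw_{\bar V}(X,X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\bf Annuli.} Let $V$ be an annulus. The core $\gamma$ of $\bar V$ is essential because $S$ is closed. The inclusion $\dS\to S$ lifts to a local homeomorphism $\iota$ between the corresponding annular covers. Let $a,b$ be lifts of simple closed geodesics of $S$ that cross the first cover. They form no bigons, as geodesics of $\Hyp$ meet at most once. Suppose that they are distinct and meet at least eight times.

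At most one of the geodesics $\iota a,\iota b$ is closed, and $\iota$ is injective on an arc whose image is not closed. So the images meet at least $|a\cap b|$ times, and neither is the core. Write the deck transformation of $\gamma$ as $\zeta\mapsto\lambda\zeta$ in the upper half-plane, with $\lambda>1$. A lift of a simple closed geodesic that is disjoint from the axis has endpoints of the same sign and of ratio less than $\lambda$. It therefore crosses at most two translates of any geodesic. Hence $\iota a$ and $\iota b$ both cross the core.

Two arcs crossing an annulus without bigons meet with constant sign. They are oriented in the same direction exactly when their intersections occur in the same order on both. So the twisting of $\iota a,\iota b$ has the same sign as that of $a,b$, and at least the same size. By \eqref{geod} this gives the second assertion of (3). Additivity then gives (2).

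The complement of the lifted open collar is the union of the closed half-disks with endpoints $u,\lambda u$, for $u\ne0$. Lift $\iota a,\iota b$ to geodesics with positive endpoints $t,t'$. If the first meets the $k$-th translate of the second in one of these half-disks with $u>0$, then $t,\lambda^kt'\in[u,\lambda u]$. This allows at most three values of $k$, and the same holds for $u<0$. So at least two points of $a\cap b$ map into the collar. By convexity of the collar we may take them consecutive on $a$, and the subarcs of $a,b$ between them also map into it. These subarcs form a core of the cover. Thus the core of $V$ is homotopic in $S\setminus p$ into the collar minus $p$, which is an annulus or a pair of pants. This completes (3).

\smallskip
\noindent{\bf Other domains.} Let $\Delta$ be a maximal, possibly empty, geodesic multicurve of $S$ missing $V$. Then $V\subset Y\setminus p$ for a component $Y$ of $S\setminus\Delta$, and every curve of $\CC(Y)$ cuts $V$.

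Suppose that $Y$ is a pair of pants, so that $p\in Y$ and $V=Y\setminus p$. A figure-eight geodesic $e$ cuts $Y$ into three annuli. A simple geodesic arc joining boundary points of $Y$ lies in one of six homotopy classes, so it meets $e$ boundedly often. It then has bounded intersection with the curve that runs along $e$ inside the annulus containing $p$. This curve is essential in $V$, so $V$ is not active.

Suppose now that $Y$ is not a pair of pants. The map $\Phi:\CC(Y)\to\CC(V)$, $\beta\mapsto\pi_V(\beta)$, is coarsely Lipschitz. Some component $a$ of the intersection of $Y$ with a curve of $\mu_X$ meets $V$ essentially. Surgery on $a$ gives a curve $\beta\in\pi_Y(X)$ whose geodesic does not cross $a$. So by \eqref{geod},
\begin{equation}\label{factor}
\pi_V(\sigma X)\approx\Phi(\pi_Y X).
\end{equation}
If $p\notin Y$, then $V=Y$ by maximality of $\Delta$, and we are done.

Let $p\in Y$. Following \cite{GLP}, call a curve of $Y\setminus p$ \emph{surviving} if it is essential and non-peripheral in $Y$. Any other curve cuts off a punctured annulus along $\partial Y$, and any two such curves intersect. Let $\WW$ be the set of domains of $Y\setminus p$ cut by all surviving curves. It consists of $Y\setminus p$ and the complements of these punctured annuli. So $\WW$ is admissible, and each member has image $Y$.

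For each surviving $c$ choose $j(c)\in\FF(\WW)$ at which $c$ is uniformly short. By Theorem \ref{factored}(2), $j$ is coarsely Lipschitz on the geodesic curves $\CC(Y)$. Fix a surviving $c_0$. The map $\FF(\WW)\to\CC(Y)$, $\phi\mapsto\overline{\phi(c_0)}$, is Lipschitz, since each domain outside $\WW$ misses a surviving curve. It sends $j(c)$ close to $\bar c$. Hence $j:\CC(Y)\to\FF(\WW)$ is a quasi-isometric embedding. If $V\in\WW$, then (1) holds, and (2) follows from \eqref{factor}, stability of quasigeodesics and Theorem \ref{factored}(3).

If $V\notin\WW$, then $\partial V$ contains a surviving curve $c$. Let $\beta,\beta'\in\CC(Y)$ have $d_V(\beta,\beta')$ large. Theorems \ref{facts}(3) and \ref{factored}(3) show that $j(c)$ is close to a geodesic from $j(\beta)$ to $j(\beta')$. So $\bar c$ is close to every geodesic from $\beta$ to $\beta'$. Along any geodesic of $\CC(Y)$, therefore, $\Phi$ varies boundedly before, during and after its passage through a bounded neighborhood of $\bar c$. Thus $\Phi$ is bounded and $V$ is not active.
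\end{proof}

\subsection{Convexity of sections}

\begin{prop}\label{convex}
Let $x=\sigma X$, $x'=\sigma X'$ and $z\in I(x,x')$. Then there are $Z\in I(X,X')$, a loop $g$ that is uniformly short at $\sigma Z$, and an integer $k$, such that $z$ is uniformly close to $g^k\sigma Z$. The constants depend only on $S$.
\end{prop}

\begin{proof}
Call two distinct active annuli \emph{twins} if they have the same image in $S$. By Lemma \ref{active}(3), $p$ then lies in the collar of this image, the cores are $g^\pm$ for a loop $g$, and no third active annulus has that image. Disjoint geodesics have disjoint collars, so annuli from different twin pairs always intersect.

A \emph{coordinate} is a function $f=h_V$, with $V$ active and not a twin, or $f=h_{g^+}+h_{g^-}$ for a twin pair. Let $Y_f\subset S$ be the image of its domains. By Lemma \ref{active}(2), $\sigma$ takes $I(X,X')$ close to $I(x,x')$, and on $I(X,X')$ the function $f\circ\sigma$ is, up to bounded error, a non-decreasing function of $h_{Y_f}$. In particular,
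\begin{equation}\label{lattice}
f\big(\sigma\textstyle\bigvee\ZZ\big)\approx\max f(\sigma\ZZ),\qquad f\big(\sigma\bigwedge\ZZ\big)\approx\min f(\sigma\ZZ).
\end{equation}

We claim that for any coordinates $f,f'$ there is $Z_{f,f'}\in I(X,X')$ such that $f$ and $f'$ take nearly the same values at $\sigma Z_{f,f'}$ as at $z$. Join $X$ to $X'$ by bounded steps in $I(X,X')$. Along this sequence $f\circ\sigma$ passes from $0$ to $f(x')$ in bounded steps, so it comes close to $f(z)$. This settles the case $f=f'$.

If $Y_f$ and $Y_{f'}$ are disjoint, choose $Z_0$ close to $Z_{f,f}$ in $\CC(Y_f)$ and to $Z_{f',f'}$ in $\CC(Y_{f'})$, and take $m(X,X',Z_0)$.

In the remaining case no domain of $f$ is disjoint from a domain of $f'$, because disjoint active domains have disjoint images unless they are twins. Choose $Z$ in the sequence with $(f+f')(\sigma Z)\approx(f+f')(z)$. By Lemma \ref{order}(2), the differences $f(\sigma Z)-f(z)$ and $f'(\sigma Z)-f'(z)$ cannot be large with opposite signs. So both are bounded, proving the claim.

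We now use the lattice form of the Baker--Pixley interpolation argument \cite{BP}. Put
$$Z=\bigvee_f\bigwedge_{f'}Z_{f,f'},\qquad w=\sigma Z.$$
For a coordinate $e$, \eqref{lattice} gives $e(w)\approx\max_f\min_{f'}e(\sigma Z_{f,f'})$. Taking $f=e$ for a lower bound and $f'=e$ for an upper bound yields $e(w)\approx e(z)$.

Hence $d_V(z,w)$ is bounded unless $V$ is a twin. If it is large for a twin, then $h_V(z)-h_V(w)$ takes large, nearly opposite values on the two annuli of that pair. By Lemma \ref{order}(2) this happens for at most one pair. If it happens for none, $z$ is close to $w$, and we take $k=0$ and any short loop.

Suppose that it happens for $g^\pm$. For each $W$ cut by $g$, the segment $[z,w]_W$ is bounded and passes close to $\pi_W(\partial g)$. So $g$ is uniformly short at $w$. By Lemma \ref{active}(3), $\tw_{g^+}(x,x')$ and $\tw_{g^-}(x,x')$ have the same sign, whence $\tw_{g^+}(w,z)\approx-\tw_{g^-}(w,z)$. Multiplying $w$ by $g^k=\tau_{g^+}^k\tau_{g^-}^{-k}$ shifts these two twistings by opposite amounts of size about $|k|$. It changes all other projections boundedly, as $g$ is short at $w$. For a suitable $k$, all projections of $g^kw$ are thus close to those of $z$.
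\end{proof}

\section{Uniform hyperbolicity of $E_H$}\label{sec-unif}

We return to a $\kappa$-convex set $H$ and to the conventions of Section \ref{sec-model}.

\begin{scheme}
Theorems \ref{maintech} and \ref{fill} are proved in three steps.
\begin{enumerate}
\item Theorem \ref{comb}, applied to paths in sections, shows that $(E,\de)$ is hyperbolic.
\item Each riser is a product and a retract of $(E,\dw)$.
\item Theorem \ref{comb}, applied to geodesics of the $B_g$, shows that $E(B)$ is hyperbolic.
\end{enumerate}
\end{scheme}

\subsection{Step 1: The electrified model}
Let $\Sigma_p=\sigma_p(H)$, and let $\Sigma_p^+$ be the subgraph of $(E,\de)$ spanned by $\Sigma_p$ and its neighbors. Let $x,y\in\Sigma_p$ and $z\in I(x,y)$. By convexity of $H$, the point $Z$ in Proposition \ref{convex} can be moved an absolute distance into $H$. Hence
\begin{equation}\label{sharp}
z\text{ is within an absolute distance in $MCG(\dS)$ of a vertex }z^\sharp\text{ of }\Sigma_p^+.
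\end{equation}

\begin{lemma}\label{undist}
Let $x,y\in\Sigma_p$. Then $\dw(x,y)\le d_2(x,y)+2$, and $x,y$ are joined in $\Sigma_p^+$ by a path of length at most $d_1(x,y)+2$. In particular, $\Sigma_p^+\to\FF_1$ is a uniform quasi-isometric embedding.
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_n$ be a geodesic from $x$ to $y$ in $\FF_k$, and let $z_i=m(x,y,u_i)$. By the definition of $\FF_k$, some $k$ loops are absolutely short at both $u_i$ and $u_{i+1}$. For each $V$ cut by one of them, $d_V(u_i,u_{i+1})$ is absolutely bounded, and hence so is $d_V(z_i^\sharp,z_{i+1}^\sharp)$. By Lemma \ref{share}, consecutive terms of $x,z_0^\sharp,\dots,z_n^\sharp,y$ lie in $k$ common risers. The last assertion follows using Lemma \ref{lip}.
\end{proof}

\begin{lemma}\label{overlap}
Given $r$ there exists $r'$ such that the following holds. Let $u,v\in\Sigma_p$ and $u',v'\in\Sigma_q$ satisfy $d_1(u,u')\le r$, $d_1(v,v')\le r$ and $d_1(u,v)\ge r'$. Then there are $z\in I(u,v)$ and $z'\in I(u',v')$ with $\de(z^\sharp,(z')^\sharp)\le1$.
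\end{lemma}

\begin{proof}
By Theorem \ref{factored}(2) there is $W\in\WW_1$ with $d_W(u,v)$ as large as we please, while $d_W(u,u')$ and $d_W(v,v')$ are bounded in terms of $r$. Choose $w$ projecting close to the midpoint of $[u,v]_W$. Put $z=m(u,v,w)$ and $z'=m(u',v',z)$. We show that $d_V(z,z')$ has an absolute bound, independent of $r$, whenever $V$ is not disjoint from $W$.

For $V=W$ this holds because the midpoint is absolutely close to $[u',v']_W$.

If $\partial W$ cuts $V$, it holds because $\partial W$ is absolutely short at $z$ and at $z'$, by Lemma \ref{order}(1).

Suppose that $\partial V$ cuts $W$ and $d_V(z,z')>M_0$. Then $\pi_W(\partial V)$ is close to the midpoint, and so is far from $[u,u']_W$ and $[v,v']_W$. By Theorem \ref{facts}(3), both $d_V(u,u')$ and $d_V(v,v')$ are at most $M_0$. Thus $\pi_V(z)$ is absolutely close to $[u',v']_V$, and hence to $\pi_V(z')$.

Finally, $W$ contains a loop, and this loop misses every domain disjoint from $W$. Apply Lemma \ref{share} to $z^\sharp$ and $(z')^\sharp$.
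\end{proof}

\begin{prop}\label{elhyp}
$(E,\de)$ is uniformly hyperbolic.
\end{prop}

\begin{proof}
Let $\GG=(E,\de)$. Declare the geodesics of the graphs $\Sigma_p^+$ to be straight. We check the two hypotheses of Theorem \ref{comb}.

(1) For $q\in\Hyp$ choose $\psi(q)\in\Gamma\subset E$ with $q\in D_{\psi(q)}$. The map $\psi:\Hyp\to\GG^\wedge$ is uniformly coarsely Lipschitz. If $x\in E$ and $p\in D_x$ is generic, then $x$ and $\psi(p)$ both lie in $\Sigma_p$. Generic points are dense, so all of $\psi(D_x)$ is close to $x$ in $\GG^\wedge$. By Lemma \ref{tiles}, all of $\psi(A_g)$ is then close to $x$ whenever $x\in\RR_g$.

Choose $q_x\in D_x$ for each $x\in E$. Let $\eta(x,y)$ be a neighborhood of $\psi([q_x,q_y])$ of fixed radius, large enough to be connected and to contain $x,y$. These sets form thin triangles because $\Hyp$ is hyperbolic. Suppose that $x,y$ lie in a common $\Sigma_p$ or a common $\RR_g$. In the first case $p\in D_x\cap D_y$, and in the second Lemma \ref{tiles} applies. It follows that for any edge $xy$ of $\GG^\wedge$, the points $q_x,q_y$ are joined by boundedly many geodesic segments, each in a tile over $H$ or in the axis of a riser. This broken geodesic has bounded image under $\psi$, and $[q_x,q_y]$ stays close to it. So $\GG^\wedge$ is hyperbolic by Theorem \ref{guess}.

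(2) By Lemma \ref{undist}, straight paths are uniform quasigeodesics in the hyperbolic graph $\FF_1$. Consider a closed chain with at most $n$ pieces and a subpath $s$ of one piece. If $s$ is long enough in terms of $n$ and $K$, thinness of polygons shows that a long part of $s$ fellow travels a single other piece $s'$ in $\FF_1$. Away from the ends of that part, the fellow traveling constant is independent of $n$ and $K$.

Let $s\subset\Sigma_p^+$ and $s'\subset\Sigma_q^+$. We can therefore find $u,v$ within one edge of $s$, and $u',v'$ within one edge of $s'$, to which Lemma \ref{overlap} applies. By Theorem \ref{factored}(3), $z^\sharp$ is close to $s$ in $\FF_1$. By Lemma \ref{undist} it is close to $s$ in $\Sigma_p^+$. In the same way $(z')^\sharp$ is close to $s'$. So $\de(s,s')$ has a uniform bound that is independent of $n$ and $K$. We take $K$ to be this bound.
\end{proof}

\subsection{Step 2: Retractions onto risers}
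We begin with an observation. Let $x,y\in\RR_g$. Choose a generic $p$ so close to $A_g$ that the tiles of $x_1=\sigma_p(Px)$ and $y_1=\sigma_p(Py)$ both meet $A_g$. By Lemma \ref{tiles}, after translating $p$ by a power of $g$,
\begin{equation}\label{straighten}
d(x_1,x)\text{ and }d(y_1,g^ky)\text{ are bounded, for some }k.
\end{equation}
Then $g$ is boundedly short at $x_1,y_1$, and $d_2(y,y_1)$ is bounded by Lemma \ref{lip}.

\begin{lemma}\label{vertical}
$\RR_g$ is uniformly quasiconvex in $\FF_2$. A nearest point projection $\rho_g:\FF_2\to T_g$ is uniformly bounded on each $\RR_h$ with $h\ne g$.
\end{lemma}

\begin{proof}
Take $x_1,y_1$ as in \eqref{straighten}. Let $u$ lie on a geodesic of $\FF_2$ between them, far from both ends. By Theorem \ref{factored}, $z=m(x_1,y_1,u)$ is close to $u$ in $\FF_2$, and there are $W,W'\in\WW_2$ with $d_W(x_1,z)$ and $d_{W'}(z,y_1)$ large. Then $d_W(x_1,y_1)$ and $d_{W'}(x_1,y_1)$ are large, so $g$ misses $W$ and $W'$. Hence $\partial g\subset\partial W\cap\partial W'$. By Lemma \ref{order}(1), $g$ is absolutely short at $z$, so $z^\sharp\in\RR_g$. This proves quasiconvexity.

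Suppose that $x,y\in\RR_h$ have distant projections. A geodesic from $x$ to $y$ passes close to $\rho_g(x)$ and $\rho_g(y)$. By Theorem \ref{factored}, some $W\in\WW_2$ has both $d_W(\rho_gx,\rho_gy)$ and $d_W(x,y)$ large. Then $g$ and $h$ both miss $W$, contradicting the definition of $\WW_2$.
\end{proof}

Next we define a coordinate along the axis. If $n_g=\infty$, put $t_g=0$. Otherwise choose a lift $\tilde\alpha$ of a curve of $\mu$ that crosses $A_g$. The disjoint lines $g^j\tilde\alpha$ cut $\Hyp$ into half-open strips. Let $s_g:\Hyp\to\mathbb Z$ number the strips, so that $s_g(gq)=s_g(q)+1$. With $q_x\in D_x$ as before, put
$$t_g(x)=s_g(q_x)/n_g.$$

\begin{lemma}\label{horizontal}
If $n_g<\infty$, then $s_g/n_g$ has bounded oscillation on each tile $D_x$, $x\in E$. In all cases $t_g(\RR_h)$ has bounded diameter for $h\ne g$.
\end{lemma}

\begin{proof}
Let $A\ne A_g$ be a lift of a curve that is boundedly short at a point of $H$. If $A$ does not cross $A_g$, it crosses at most two of the lines $g^j\tilde\alpha$, as in the proof of Lemma \ref{active}. If it does, the number of lines it crosses is an annular distance up to a bounded error. This is at most $n_g$ plus a constant, because $1\in H$. So $s_g/n_g$ has bounded oscillation on $A$.

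A tile has a fixed number of sides, at most one of which lies on $A_g$, and $s_g$ takes its extreme values on the tile at vertices. This proves the first assertion. For the second, take $A=A_h$ and use Lemma \ref{tiles}.
\end{proof}

\begin{lemma}\label{twist}
There is a uniform $C$ such that $\dw(y,g^ky)\le C(1+|k|/n_g)$ for all $y\in\RR_g$.
\end{lemma}

\begin{proof}
The left side is subadditive and even in $k$, and it is bounded for $k=1$. So we may assume that $n_g$ is large and $|k|\le n_g/4$, and we are free to choose the sign of $k$. We must then bound $\dw(y,g^ky)$.

Let $X=Py$ and $\gamma=\bar g$. Choose $X'\in H$ with $d_\gamma(X,X')-|k|$ large. Choose $Z_0$ close to $X$ at which $\gamma$ is absolutely short, and put $Z=m(X,X',Z_0)$. Then $Z$ is close to $X$, and $\gamma$ is absolutely short at $Z$ by Theorem \ref{facts}(2),(3). So twisting $Z$ about $\gamma$ changes all projections other than $\pi_\gamma$ by an absolute amount. For one sign of $k$, the point $\tau_\gamma^kZ$ is therefore absolutely close to $I(X,X')$, and hence to $H$.

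All loops over $\gamma$ are conjugate in $\Gamma$, so there is $z\in P^{-1}(Z)$ at which $g$ is absolutely short. By Lemma \ref{slide} we may take $z$ close to $y$. The three points
$$z,\qquad\tau_{g^+}^kz,\qquad\tau_{g^-}^{-k}\tau_{g^+}^kz=g^kz$$
are absolutely close to points of $E$. Consecutive ones have absolutely close projections to all domains except one annulus, and any annulus is missed by two loops. By Lemma \ref{share} the corresponding points of $E$ form a $\dw$-path of length at most two.
\end{proof}

\begin{prop}\label{retract}
The map $x\mapsto(t_g(x),x)$ is a uniform quasi-isometry from $(\RR_g,\dw)$ to $\R\times T_g$, or to $\{0\}\times T_g$ if $n_g=\infty$. There is a uniformly Lipschitz retraction $r_g:(E,\dw)\to(\RR_g,\dw)$ that is uniformly bounded on every other riser.
\end{prop}

\begin{proof}
The ends of any $\dw$-edge lie in a riser other than $\RR_g$. By Lemmas \ref{vertical} and \ref{horizontal}, $(t_g,\rho_g)$ is therefore Lipschitz on $E$ and bounded on the other risers. Up to a bounded error, $t_g(g^kx)=t_g(x)+k/n_g$. So its restriction to $\RR_g$ is coarsely onto.

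Given $x,y\in\RR_g$, take $x_1,y_1,k$ as in \eqref{straighten}. The tiles of $x_1,y_1$ intersect, so $|k|/n_g\le|t_g(x)-t_g(y)|+C$. By Lemma \ref{undist}, $\dw(x_1,y_1)\le d_2(x,y)+C$. Together with Lemma \ref{twist}, these give
$$\dw(x,y)\le C'\big(1+|t_g(x)-t_g(y)|+d_2(x,y)\big).$$
This proves the first assertion. Let $r_g$ be the identity on $\RR_g$, and elsewhere the composition of $(t_g,\rho_g)$ with a quasi-inverse.
\end{proof}

This proves Theorem \ref{maintech}(3).

\subsection{Step 3: Filling the risers}

\begin{proof}[Proof of Theorem \ref{fill}]
Let $\GG=E(B)$. Declare the constant paths and the geodesics of the graphs $B_g$ to be straight. Collapsing each $B_g$ to a point of $\RR_g$ is a uniform quasi-isometry $\GG^\wedge\to(E,\de)$. So Proposition \ref{elhyp} gives hypothesis (1) of Theorem \ref{comb}.

Define a map $\GG\to B_g$ as the identity on $B_g$, as $b_g\circ r_g$ on $E$, and on each other $B_h$ as a constant in $b_gr_g(\RR_h)$. By Proposition \ref{retract} it is uniformly Lipschitz. It takes a closed chain with at most $n$ pieces to a polygon in $B_g$. The sides of this polygon are the pieces that lie in $B_g$, together with segments of length bounded in terms of $n$ and $K$. So a sufficiently long subpath of one such piece passes within $K_0$ of another, where $K_0$ depends only on $J$. Hypothesis (2) holds with $K=K_0$.
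\end{proof}

\begin{proof}[Proof of Theorem \ref{maintech}(1),(2)]
For (2), fill with horoballs and use Lemma \ref{horo}.

For (1), let $B_g$ be the graph on $\RR_g$ that joins points whose $d_2$-distance is at most a large uniform constant. By Lemma \ref{vertical} it is uniformly hyperbolic and quasi-isometric to $T_g$. Let $b_g$ be the identity. By Lemma \ref{lip}, this is a filling, and $x$ is close to $g^kx$ in $B_g$. Conversely, if $x,y$ are adjacent in $B_g$, Proposition \ref{retract} shows that $y$ is $\dw$-close to some $g^kx$. Hence $(E,\dt)$ is uniformly quasi-isometric to $E(B)$, and Theorem \ref{fill} applies.
\end{proof}

\section{Applications and examples}\label{sec-eg}

\subsection{Thick sets and tight trees}

\begin{prop}\label{thick}
Let $H$ be $\kappa$-convex and let $\VV$ be a set of non-separating curves. Suppose that $\diam\pi_Y(H)\le R$ for every proper domain $Y$ other than the $S\setminus v$, $v\in\VV$. Then, with constants depending only on $S,\kappa,\ell,R$,
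\begin{enumerate}
\item $T_g$ is bounded whenever $\bar g\notin\VV$;
\item $\dw$ and $\db$ are bi-Lipschitz equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x,y\in\RR_g$. The curve $\bar g$ is short at $Px$ and $Py$, and it cuts $S$ and every $S\setminus v$. So $d(Px,Py)$ is bounded. Apply Lemmas \ref{slide} and \ref{lip}.

(2) Let $x,y\in\RR_g\cap\RR_h$ with $g\neq h$. Some curve of $\partial g$ crosses a curve of $\partial h$. The subsurface they fill has image of negative Euler characteristic in $S$. It therefore contains a curve $c$, possibly peripheral, with $\bar c$ essential and different from $\bar g$. The pair $x^{-1}(g,h)$ lies in a finite set, so we may take $c$ homotopic to a bounded edge path in the union of the two curves. Then $c$ is boundedly short at $x$ and $y$.

Each $S\setminus v$ is cut by $\bar g$ or $\bar c$, so $d(Px,Py)$ is bounded. By Lemma \ref{slide}, $x^{-1}y$ is close to both $\langle x^{-1}gx\rangle$ and $\langle x^{-1}hx\rangle$. These subgroups come from a finite list and intersect trivially. Hence $d(x,y)$ is bounded.
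\end{proof}

\begin{cor}\label{thickcor}
Under the same hypotheses, $(E,\db)$ is strongly hyperbolic relative to the risers with $\bar g\in\VV$. Tube-electrifying only these risers gives a hyperbolic graph. The constants depend only on $S,\kappa,\ell,R$.
\end{cor}

\begin{proof}
The remaining risers are uniform quasi-lines, by Propositions \ref{retract} and \ref{thick}. Fill each with a graph quasi-isometric to itself, which does not change the quasi-isometry type. Fill the risers over $\VV$ with horoballs or with $T_g$, as in Step 3, and apply Theorem \ref{fill}.
\end{proof}

\begin{rmk}\label{trees}
Here is the dictionary with \cite{Mj}. The bundle over a tight $R$-thick tree of non-separating curves is specified by a map from the blown-up tree to the thick part of Teichm\"uller space, hence coarsely to $MCG(S)$. Let $H$ be its image and $\VV$ the set of vertex curves. Thickness is the hypothesis of Proposition \ref{thick}. No two of the domains $S$, $S\setminus v$ are disjoint, so intervals follow the geodesics of the blown-up tree (Lemma \ref{order}(2)). Thus $H$ is convex, with constant depending on $R$ and the valence. Up to quasi-isometry, Mj's universal cover is $(E,\db)$ and his lifted risers are the $\RR_g$ with $\bar g\in\VV$. Corollary \ref{thickcor} then reads as \cite[Theorem 1.4]{Mj}.
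\end{rmk}

\subsection{Convex cocompact groups}

\begin{proof}[Proof of Theorem \ref{coco}]
Let $H=\Hull(Q)$ and $\ell=\ell_0$. Since $Q$ is quasi-isometrically embedded in $\CC(S)$, its projections to proper domains have a common bound on their diameters \cite{KL}. The same then holds for $H$, with a bound $R$ depending on $Q$. Also $\pi_S(H)$ lies in a bounded neighborhood of $\pi_S(Q)$. By Theorem \ref{facts}(1), $H$ consists of finitely many $Q$-orbits, so $G$ acts freely on $E$ with finitely many orbits.

Apply Proposition \ref{thick} with $\VV=\emptyset$. The graph $(E,\dw)$ is locally finite, and $\diam T_g\le D$ for some $D$ depending on $Q$. All $n_g$ are finite. The constants in Proposition \ref{retract}, however, depend only on $S$. So if $2^N$ is large compared with $D+1$, the function $2^{-N}t_g$ is a quasi-isometry from level $N$ of the horoball over $\RR_g$ to $\R$, with constants depending only on $S$.

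Let $B_g$ be the part of this horoball of depth at most $N$. By Lemma \ref{horo} and Theorem \ref{fill}, $E(B)$ is $\delta$-hyperbolic with $\delta$ depending only on $S$. Each point of $E$ lies in finitely many risers. So $E(B)$ is locally finite, and $G$ acts on it properly and cocompactly. Finally, fix a curve $\alpha$ of $\mu$. Send $x\in E$ to $P(x)\alpha$, and send $B_g$ to $\bar g$. This map to $\CC(S)$ is equivariant, and its Lipschitz constant depends only on $S$.
\end{proof}

\subsection{The welded metric cannot be enlarged}

\begin{prop}\label{optimal}
Let $d'$ be a graph metric on $E$ that is strongly $\delta$-hyperbolic relative to the risers. Then $d'\le C(\delta)\dw$.
\end{prop}

\begin{proof}
Let $x,y\in\RR_g\cap\RR_h$ with $g\ne h$, and choose $N$ with $2^N\ge d'(x,y)$. The vertical path through $x$, from depth $N$ in one horoball to depth $N$ in the other, is a geodesic. So is the corresponding path through $y$. Their endpoints are adjacent, so their midpoints $x,y$ are joined by a path of length at most $c=c(\delta)$. This path has depth at most $c$, whence $d'(x,y)\le c2^c$.
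\end{proof}

For example, let $c$ be a curve disjoint from two loops $g,h$ that are short at the identity, and let $H$ be the hull of $\{\tau_{\bar c}^j:0\le j\le n\}$. Then $1$ and $\tau_c^n$ lie in $\RR_g\cap\RR_h$, while $\db(1,\tau_c^n)\to\infty$. So Theorem \ref{main}(2) is false for the bundle metric.

\begin{thebibliography}{DDLRS}

\bibitem[BP]{BP} K. Baker and A. Pixley, \emph{Polynomial interpolation and the Chinese remainder theorem for algebraic systems}, Math. Z. 143 (1975).

\bibitem[Be]{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BHS1]{BHS1} J. Behrstock, M. Hagen and A. Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. Lond. Math. Soc. 114 (2017).

\bibitem[BHS2]{BHS2} J. Behrstock, M. Hagen and A. Sisto, \emph{Hierarchically hyperbolic spaces II}, Pacific J. Math. 299 (2019).

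\bibitem[BHS3]{BHS3} J. Behrstock, M. Hagen and A. Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. 170 (2021).

\bibitem[BKMM]{BKMM} J. Behrstock, B. Kleiner, Y. Minsky and L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012).

\bibitem[BM]{BM} J. Behrstock and Y. Minsky, \emph{Centroids and the rapid decay property in mapping class groups}, J. Lond. Math. Soc. 84 (2011).

\bibitem[Bon]{Bon} E. Bongiovanni, \emph{Extensions of finitely generated Veech groups}, preprint (2024).

\bibitem[Bow]{Bow} B. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014).

\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II}, Ann. of Math. 176 (2012).

\bibitem[DDLRS]{DDLRS} S. Dowdall, M. Durham, C. Leininger, J. Russell and A. Sisto, \emph{Hierarchically hyperbolic surface-by-surface groups}, arXiv:2609.40240.

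\bibitem[DDLS]{DDLS} S. Dowdall, M. Durham, C. Leininger and A. Sisto, \emph{Extensions of Veech groups I: A hyperbolic action}, J. Topol. 16 (2023).

\bibitem[FM]{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem[GM]{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem[GLP]{GLP} F. G\"ultepe, C. Leininger and W. Pho-On, \emph{A universal Cannon--Thurston map and the surviving curve complex}, Trans. Amer. Math. Soc. Ser. B 9 (2022).

\bibitem[Ham]{Ham} U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface groups}, arXiv:math/0505244.

\bibitem[KL]{KL} A. Kent and C. Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. 18 (2008).

\bibitem[KLS]{KLS} A. Kent, C. Leininger and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009).

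\bibitem[LMS]{LMS} C. Leininger, M. Mj and S. Schleimer, \emph{The universal Cannon--Thurston map and the boundary of the curve complex}, Comment. Math. Helv. 86 (2011).

\bibitem[MM1]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I}, Invent. Math. 138 (1999).

\bibitem[MM2]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II}, Geom. Funct. Anal. 10 (2000).

\bibitem[MS]{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem[Min]{Min} Y. Minsky, \emph{The classification of Kleinian surface groups, I}, Ann. of Math. 171 (2010).

\bibitem[Mj]{Mj} M. Mj, \emph{Tight trees and model geometries of surface bundles over graphs}, arXiv:1901.02170.

\bibitem[MR]{MR} M. Mj and L. Reeves, \emph{A combination theorem for strong relative hyperbolicity}, Geom. Topol. 12 (2008).

\bibitem[MjS]{MjS} M. Mj and P. Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. 22 (2012).

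\bibitem[Vok]{Vok} K. Vokes, \emph{Hierarchical hyperbolicity of graphs of multicurves}, Algebr. Geom. Topol. 22 (2022).

\end{thebibliography}

\end{document}
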